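\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Potentials for which the Dirac equation is integrable by quadratures at infinitely many eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\maketitle

\begin{abstract}
We find all rational potentials for which the one-dimensional Dirac or Schr\"odinger equation is integrable by quadratures on a set of eigenvalues of positive upper density. They are the solutions of the stationary (m)KdV hierarchy and Darboux transforms of the Coulomb and oscillator potentials. Infinitely many eigenvalues suffice for this conclusion if the Dirac potential does not grow linearly, or if it is real without real poles and the eigenvalues are real.
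\end{abstract}

Let $V(x)$ be meromorphic in a domain of the complex plane, and consider the Dirac equation
\begin{equation}\label{dir}
i\sigma_1\frac{d\vec u}{dx}-(V(x)\sigma_2+\lambda)\vec u=\vec 0,
\end{equation}
that is, $u_1'=Vu_1-i\lambda u_2$, $u_2'=-Vu_2-i\lambda u_1$. For $\lambda=0$ it decouples. For $\lambda\ne0$ it is equivalent to the Schr\"odinger equation
\begin{equation}\label{sch}
\psi''=(U-E)\psi
\end{equation}
with $\psi=u_1$, $U=V^2+V'$, $E=\lambda^2$. We call these equations {\em integrable by quadratures} if their solutions can be obtained from the field $K=\C(V,V',\ldots)$ by successively adjoining algebraic functions, integrals and exponentials of integrals. The set $\Sigma$ of all $E\in\C$ for which (\ref{sch}) is integrable is the {\em algebraic spectrum} of \cite{amw}, where a potential with infinite $\Sigma$ is called algebraically solvable.

Zhdanov, Revenko and Fushchych \cite{zrf} proved that (\ref{dir}) is integrable by quadratures if $V$ solves an equation of the stationary mKdV hierarchy. For (\ref{sch}) this goes back to Drach (see \cite{bre}). The converse results known to us assume solvability for essentially all eigenvalues. Braverman, Etingof and Gaitsgory \cite{beg} characterize finite-gap operators by triangularity of the Galois group at generic $E$. Yagasaki \cite{yag} characterizes reflectionless potentials by integrability at all values of the spectral parameter. Combot \cite{com} classifies the rational $U$ whose solutions are ``rigid functions'' for every $E$. The Bochner-type theorems of \cite{ggm,gfgm} require polynomial eigenfunctions of all but finitely many degrees.

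Our aim is to classify potentials by the size of $\Sigma$ alone, with no assumption on the form of the solutions. We say that a set of values of $E$ is {\em thin} if it has $o(R)$ points in the disc $|E|\le R^2$, so that the corresponding $\lambda$ have density zero. The main result, Theorem 2, lists all rational $U$ for which $\Sigma$ is not thin and computes $\Sigma$ for them. It also shows that for the other rational potentials $\Sigma$ is finite, with one possible exception that we describe. The exception does not arise for real regular $V$ and real $\lambda$ (Theorem 3).

We first recall the link with the hierarchy. Put $p_0=0$, $r_0=1$ and
\[
p_{j+1}=-p_j''+2(Vr_j)',\qquad r_j'=2Vp_j ,
\]
with arbitrary constants of integration. The $p_j,r_j$ are differential polynomials in $V$, and the stationary mKdV equations are $p_{n+1}=0$. A matrix with rows $(f,g)$, $(h,-f)$ is a Lie symmetry of (\ref{dir}) when \cite{zrf}
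\[
f'=i\lambda(g-h),\qquad g'=2i\lambda f+2Vg,\qquad h'=-2i\lambda f-2Vh .
\]
For $p=g-h$, $r=g+h$ this system reads $r'=2Vp$, $p''=2(Vr)'-4Ep$. Hence $V$ solves a stationary mKdV equation exactly when there is a nonzero symmetry with $g,h$ polynomial in $E$. On the other hand, elimination gives $h=g+(g'-2Vg)'/2E$, where $g$ is any solution of
\begin{equation}\label{third}
F'''-4(U-E)F'-2U'F=0 .
\end{equation}
We call $U$ {\em finite-gap} if (\ref{third}) has a nonzero solution $F\in K[E]$. Taking $g=EF$, we see that $V$ solves a stationary mKdV equation if and only if $V^2+V'$ is finite-gap.

If $U$ is finite-gap then $\Sigma=\C$. Indeed, after cancelling factors independent of $x$, the function $F$ is nonzero for every value of $E$. The quantity $\Delta=F'^2-2FF''+4(U-E)F^2$ is independent of $x$, and $w=(F'+\sqrt\Delta)/2F$ solves the Riccati equation
\begin{equation}\label{ric}
w'+w^2=U-E,\qquad w=\psi'/\psi .
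\end{equation}
The general criterion is classical \cite{kov}, \cite[Section 4.3]{ps}, and we quote it without proof.

\begin{lem}
$E\in\Sigma$ if and only if (\ref{ric}) has a solution that is algebraic over $K$ of degree at most $12$.
\end{lem}

The minimal polynomial $\mathcal P=w^n+a_{n-1}w^{n-1}+\dots+a_0$ of such a solution satisfies
\begin{equation}\label{min}
\partial_x\mathcal P+(U-E-w^2)\,\partial_w\mathcal P=(a_{n-1}-nw)\mathcal P .
\end{equation}
Conversely, every root of a polynomial satisfying (\ref{min}) solves (\ref{ric}). The next lemma combines a constructibility argument, as in \cite{sin}, with a version of the theorem of \cite{beg}.

\begin{lem}
Let $\mathcal F\subset K$ be a finite-dimensional space over $\C$. Suppose that for infinitely many $E$ equation (\ref{min}) has a solution with $1\le n\le12$ whose coefficients are quotients of elements of $\mathcal F$. Then $U$ is finite-gap.
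\end{lem}

\begin{proof}
We may fix $n$. Then (\ref{min}) defines a constructible set, whose coordinates are $E$ and the coordinates in $\mathcal F$ of the numerators and denominators. Its projection to the $E$-line is infinite, so it contains the generic point. Thus (\ref{min}) has a solution in which $E$ is an indeterminate and the other coordinates are algebraic over $\C(E)$.

Put $E=-\ep^{-2}$. The Puiseux series in $\ep$ over the algebraic closure of $K$ form an algebraically closed field, in which we differentiate termwise. It contains a root $w$ of $\mathcal P$, and $w$ is algebraic over $K(E)$. Every solution of (\ref{ric}) in this field has leading term $\pm\ep^{-1}$. The difference $D$ of two solutions $w_1,w_2$ obeys $D'+(w_1+w_2)D=0$, so it vanishes if their leading terms agree. Hence there are at most two solutions. Elements of $K(E)$ are even in $\ep$, so $w\notin K(E)$, and $w$ has exactly one other conjugate $\bar w$. Therefore $T=(w-\bar w)^{-2}=\ep^2/4+\dots$ lies in $K(E)$. From (\ref{ric}) we get
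\[
T\,\bigl(4(U-E)-\ell^2-2\ell'\bigr)=1,\qquad \ell=w+\bar w=T'/2T .
\]
Let $\Theta\in K[E]$ be a monic irreducible polynomial with $\Theta'\ne0$ that occurs in $T$ with exponent $m\ne0$. Since $\deg\Theta'<\deg\Theta$, the bracket equals $(m-m^2/4)\Theta'^2/\Theta^2+O(\Theta^{-1})$ with $\Theta'$ prime to $\Theta$. This forces $m=2$. So $T=c(E)F^2$ with $c\in\C(E)$ and $F\in K[E]$. The displayed identity now says that $F'^2-2FF''+4(U-E)F^2$ is independent of $x$, and differentiation gives (\ref{third}).
\end{proof}

The ring $\C[V,V',\ldots]$ is a countable union of finite-dimensional spaces, so Lemma 2 applies whenever $\Sigma$ is uncountable.

Now let the potential be a rational function of $x$ or of $e^x$, or an elliptic function. We enlarge $K$ to the full field of such functions, which does not change $\Sigma$. It is the function field of a compact Riemann surface. By the Riemann--Roch theorem, functions of bounded degree are quotients of elements of one finite-dimensional space. Equation (\ref{min}) expresses all $a_j$ as differential polynomials in $U-E$ and the trace $\tau=-a_{n-1}$, which is the sum of the branches of $w$. So Lemma 2 applies if $\deg\tau$ is bounded for infinitely many $E$. We estimate this degree as in Kovacic's algorithm \cite{kov}.

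If $w,\tilde w$ solve (\ref{ric}) for $E,\tilde E$, then
\begin{equation}\label{dif}
(w-\tilde w)'+(w+\tilde w)(w-\tilde w)=\tilde E-E .
\end{equation}
At a finite pole $a$ of $U$ of order greater than $2$ we have $w\sim\pm\sqrt U$, and (\ref{dif}) shows that the sign determines the whole polar part of $w$, independently of $E$. At a pole of order at most $2$ we have $(x-a)w\to\alpha$, where $\alpha(\alpha-1)$ is the coefficient of $(x-a)^{-2}$ in $U$. So at the poles of $U$ the function $\tau$ has bounded orders and finitely many possible residues. Its other finite poles are simple, with positive integer residues. Let $N$ be the sum of these integers. The orders of $\tau$ at infinity are also bounded, so it suffices to bound $N$. We use the residue theorem for $\tau\,dx$.

For an elliptic potential there are no points at infinity, and $N$ is bounded.

For $U\in\C(e^x)$ the points at infinity are $e^x=0,\infty$, and the residue there is, up to sign, the constant term of $\tau$. If $U$ has a pole at such a point, this term takes finitely many values by (\ref{dif}). If $U$ tends to $c$, each branch of $w$ tends to $\pm\sqrt{c-E}$, whose real part is bounded for $E\ge0$. So $N$ is bounded for $E\ge0$.

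For rational $U$ and $E\ne U(\infty)$, let $U-E$ grow like $x^m$, $m\ge0$. Then $w\sim\pm\sqrt{U-E}$ at infinity, and by (\ref{dif}) the sign determines the branch. Hence $n\le2$. If $n=2$, then $\tau=-(w_1-w_2)'/(w_1-w_2)=-m/2x+\dots$, and $N$ is bounded. If $n=1$, then $m$ is even. The coefficient $\nu$ of $1/x$ in $w$ takes at most two values if $m\ge4$, by (\ref{dif}). If $U=c+b/x+O(x^{-2})$, then $\nu=\pm b/2\sqrt{c-E}$. So $N$ can be unbounded only when $w$ is rational and $U$ has one of the forms
\begin{align}
U&=c+b/x+O(x^{-2}),\quad b\ne0, \label{cou}\\
U&=x^2+O(1/x). \label{osc}
\end{align}
In (\ref{osc}) we have normalized quadratic growth by an affine change of $x$ and a shift of $E$. We have thus proved the following converse of the theorem of \cite{zrf}. Its first part is essentially the result of \cite{beg}.

\begin{theo}
Equation (\ref{dir}) is integrable by quadratures for uncountably many $\lambda$ if and only if $V$ solves a stationary mKdV equation, and then it is integrable for all $\lambda$. Infinitely many $\lambda$ suffice if $V$ is elliptic, or if $V$ is rational and $V^2+V'$ cannot be brought to the form (\ref{cou}) or (\ref{osc}). Infinitely many real $\lambda$ suffice if $V$ is rational in $e^x$.
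\end{theo}

We turn to the cases (\ref{cou}) and (\ref{osc}), where the degree is unbounded and Lemma 2 does not help. The idea is to compare the solutions with their asymptotics for large $E$. From now on $U$ is any rational function of one of these forms, and $K=\C(x)$.

By a {\em family} we mean an infinite set of values of $E$ with rational solutions $w$ of (\ref{ric}) that have the same polar parts at all poles of $U$. We write $v$ for the sum of these polar parts, $\alpha_a=\Res_a v$ and $\Pi=\exp\int v\,dx$. Then $\nu=N+\sum\alpha_a$. By the above, if $U$ is not finite-gap, $\Sigma$ is the union of a finite set and finitely many families.

A pole of $U$ is {\em apparent} if all solutions of (\ref{sch}) are meromorphic near it for every $E$, and {\em essential} otherwise. By Fuchs' criterion, poles of order greater than $2$ are essential. The computation in the next lemma is that of \cite{dg}.

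\begin{lem}
If $a$ is an essential pole of order at most $2$, then in any family $1-2\alpha_a$ is not a positive integer.
\end{lem}

\begin{proof}
Let $y=x-a$, $U=\sum U_jy^j$ and $n=1-2\alpha_a$. A solution $y^{\alpha_a}\sum f_jy^j$ with $f_0=1$ satisfies
\[
j(j-n)f_j=\sum_{i\ge1}U_{i-2}f_{j-i}-Ef_{j-2}.
\]
If $n$ is a positive integer, the right side for $j=n$ is a polynomial in $E$. It vanishes on the family, hence identically. For even $n$ its coefficient of $E^{n/2}$ is nonzero, so $n$ is odd. The exponents are then integers and no logarithm occurs for any $E$, so $a$ is apparent.
\end{proof}

At an essential pole $a$ of order at most $2$ we shall use the variable $s$ defined by
\begin{equation}\label{sca}
x=a+\ep s,\qquad E=-\ep^{-2},\qquad Q(s,\ep)=1+\ep^2U(a+\ep s).
\end{equation}
Equation (\ref{sch}) becomes $\Phi_{ss}=Q\Phi$. By Lemma 3 it has a unique solution $\Phi(s,\ep)$ equal to $s^{\alpha_a}$ times a power series in $s$ with constant term $1$. For bounded $s$ this solution is holomorphic in $\ep$ near $0$. Put $\omega=\Phi_s/\Phi$. The function $\Phi(s,0)$ is a multiple of $s^{1/2}I_{\alpha_a-1/2}(s)$, where $I$ is the modified Bessel function. Therefore
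\begin{equation}\label{bes}
\omega(s,0)\to1\qquad(s\to\infty,\ |\arg s|\le\pi/8).
\end{equation}
We propagate such estimates with the following comparison lemma.

\begin{lem}
Let a path have arc length $t$ and unit tangent $\zeta$. Let $Q,W$ be holomorphic along it, and let $w'+w^2=Q$. Suppose that a constant $\mu>0$ and a smooth function $\chi(t)>0$ satisfy
\[
\operatorname{Re}(\zeta W)\ge\mu,\quad \chi\le\mu/2,\quad d\chi/dt\ge-\mu\chi/2,\quad |W'+W^2-Q|<\mu\chi .
\]
If $|w-W|\le\chi$ at the initial point, then this holds on the whole path.
\end{lem}

\begin{proof}
For $D=w-W$ we have $dD/dt=-\zeta(2W+D)D-\zeta(W'+W^2-Q)$. Wherever $|D|=\chi$, this gives $d|D|/dt<-2\mu\chi+\chi^2+\mu\chi\le d\chi/dt$.
\end{proof}

For $E=-\ep^{-2}$, equation (\ref{ric}) has the formal solution $\ep^{-1}+\sum_{j\ge1}w_j\ep^j$, where
\[
2w_1=U,\qquad 2w_{j+1}=-w_j'-\sum_{i=1}^{j-1}w_iw_{j-i}.
\]
The $w_j$ are the conserved densities of the KdV hierarchy. Let $I_j$ be the sum of the residues of $w_j$ at the finite poles, that is, its coefficient of $1/x$ at infinity. The first part of the next lemma is known (see \cite{ves}).

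\begin{lem}
(i) All $w_j$ have zero residue at an apparent pole.

(ii) If $U$ has the form (\ref{osc}) and $I_j=0$ for all odd $j$, then $U$ is even.
\end{lem}

\begin{proof}
(i) Surround the pole by a small square with a horizontal diagonal. Take $\ep>0$ small and $W=\ep^{-1}+\sum_{j\le M}w_j\ep^j$, and let $\psi'/\psi=W$ at the left vertex. Lemma 4 with $\mu=1/2\ep$ and $\chi=\ep^M$ gives $|\psi'/\psi-W|\le\ep^M$ on both routes to the right vertex. Since $\psi$ is single-valued, $\oint W\,dx\in2\pi i\Z+O(\ep^M)$. This integral is a polynomial in $\ep$ without constant term. So the residues vanish for $j<M$, and $M$ is arbitrary.

(ii) Suppose that $\beta x^{-2m-1}$, $\beta\ne0$, is the first odd term of $U$ at infinity. A monomial of $w_{2m+1}$ with $l$ factors contains $2(m+1-l)$ differentiations in all. Its odd part is therefore $O(x^{4(l-m-1)-1})$. Only the monomial $\binom{1/2}{m+1}U^{m+1}$ contributes to $1/x$, and $I_{2m+1}=(m+1)\binom{1/2}{m+1}\beta\ne0$.
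\end{proof}

\begin{lem}
Let $\mathcal D$ be a disc of radius $r$ with no pole of $U$ on its boundary. Suppose that $\mathcal D$ contains a pole of order greater than $2$, or two essential poles. Then every family lies in the zero set of a nonzero entire function that is $O(\exp(14r|E|^{1/2}))$.
\end{lem}

\begin{proof}
Let $S$ be the set of all $E$ for which the equation for $\phi=\psi/\Pi$,
\begin{equation}\label{phi}
\phi''+2v\phi'+(v'+v^2-U+E)\phi=0,
\end{equation}
has a nonzero solution holomorphic in $\mathcal D$. The family lies in $S$. Take a basis $\phi_1,\phi_2$ with fixed initial data at a boundary point, and continue it once around the circle. A combination of $\phi_1,\phi_2$ extends holomorphically to $\mathcal D$ if and only if its initial data return to their values and $\oint x^j\phi\,dx=0$ for all $j\ge0$. These linear conditions form a matrix with two columns. By Gronwall's inequality its entries are entire functions of $E$ that are $O(\exp(7r|E|^{1/2}))$. The set $S$ is the common zero set of the $2\times2$ minors, so it suffices to show that $S\ne\C$. Assume that $S=\C$.

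Suppose that $a\in\mathcal D$ is a pole of order greater than $2$. Then $v=\beta y^{-m}+\dots$ with $y=x-a$, $\beta\ne0$, $m\ge2$, and $v'+v^2-U=O(y^{-m})$. Put $\phi=M_2\phi_1-M_1\phi_2$, where $(M_1,M_2)$ is a row of the matrix that is not identically zero. If there is no such row, put $\phi=\phi_1$. Then $\phi=\sum f_j(E)y^j$ is not identically zero, is holomorphic in $\mathcal D\times\C$, and
\begin{equation}\label{cau}
|f_j(E)|\le C^{j+1}\exp(C|E|^{1/2}).
\end{equation}
By (\ref{phi}), $2\beta(j+1)f_{j+1}+Ef_{j-m}$ is a linear combination of $f_0,\dots,f_j$ with coefficients independent of $E$. Hence $f_0\not\equiv0$, and $f_j/f_0$ is a polynomial of degree at most $j/(m+1)$. For $j=(m+1)n$ its leading term is
\[
\frac{(-E)^n}{(2\beta(m+1))^n\,n!}.
\]
By Jensen's formula the mean of $\log|f_{(m+1)n}|$ over the circle $|E|=n^2$ is at least $n\log n-O(n)$. By (\ref{cau}) it is at most $O(n)$, a contradiction.

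Suppose now that $a_1,a_2\in\mathcal D$ are essential poles of order at most $2$. Choose $x_*$ close to their midpoint so that the segments $[a_1,x_*]$ and $[a_2,x_*]$ contain no other poles. Let $\ep$ be a small positive multiple of $a_2-a_1$. Since $E=-\ep^{-2}\in S$, there is a solution $\psi=\Pi\phi$ with $w=\psi'/\psi$ meromorphic in $\mathcal D$. Near $a_1$ it is a multiple of $\Phi(s,\ep)$. By (\ref{bes}) we have $|\omega-1|\le1/4$ at a large fixed value of $s$ on the first segment, once $\ep$ is small. On the rest of the segment $Q-1=O(s^{-2})$. Lemma 4 with $W=1$, $\mu=1/2$, $\chi=1/4$ gives $|\ep w(x_*)-1|\le1/4$. The same argument at $a_2$, with $-\ep$ in place of $\ep$, gives $|\ep w(x_*)+1|\le1/4$. This is a contradiction.
\end{proof}

This settles case (\ref{cou}). Along a family, $E=c-b^2/4(N+\sum\alpha_a)^2$ tends to $c$, whereas the zeros of a nonzero entire function do not accumulate. Applying Lemma 6 to a disc containing all the poles, we find that there is at most one essential pole and that its order is at most $2$. There is at least one, by Lemma 5(i), because $I_1=b/2\ne0$. So a family can exist only in the following class.

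\begin{itemize}
\item[(C)] $U$ has the form (\ref{cou}) and exactly one essential pole, whose order is at most $2$.
\end{itemize}

In case (\ref{osc}) we have $w=\mp x+\nu/x+\dots$ and $E=\pm(2\nu+1)$. The substitution $U(x)\to-U(ix)$, $E\to-E$ exchanges the two signs. So we consider only families with the upper sign, which we call {\em positive}. For these,
\begin{equation}\label{fam}
\psi=e^{-x^2/2}\,\Pi(x)P(x),\qquad E=k^2=2N+1+2\sum\alpha_a ,
\end{equation}
where $P$ is a monic polynomial of degree $N$. Along the family $\operatorname{Re}k\to+\infty$ and $\operatorname{Im}k\to0$.

\begin{lem}
If $U$ has a positive family, then all its essential poles are totally real algebraic numbers.
\end{lem}

\begin{proof}
Let $x_0$ be a point with $\operatorname{Im}x_0>0$ that is not a pole. Choose $\zeta$ with $|\zeta|=1$, $|\arg\zeta|<\pi/8$ such that the line $x=x_0+i\zeta t$, $t\in\R$, misses the poles. The estimates below are uniform under small translations of this line. Put
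\[
q=-ik(1-x^2/k^2)^{1/2},\qquad Y_\pm=q^{-1/2}\exp\Bigl(\pm\int_0^xq\,dx\Bigr).
\]
For large $k$ we have $\operatorname{Re}(i\zeta q)\ge C^{-1}(|k|+|t|)$ on the line. The Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{olv} then gives solutions $y_\pm$ of (\ref{sch}) with $|y_\pm/Y_\pm-1|\le e^{\mathcal V}-1$ on the whole line, where
\[
\mathcal V=\int\Bigl|q^{-1/2}(q^{-1/2})''-\frac{U-x^2}{q}\Bigr|\,dt=O\Bigl(\frac{\log|k|}{|k|}\Bigr).
\]
At the upper end of the line $Y_+\sim\gamma x^\nu e^{-x^2/2}$, with $\gamma\neq0$ depending only on $k$. Also $Y_-(x)=Y_+(-x)$. By (\ref{fam}), $\psi\sim c_+x^\nu e^{-x^2/2}$ at the upper end and $\psi\sim(-1)^Nc_-(-x)^\nu e^{-x^2/2}$ at the lower end, where $c_\pm\ne0$ do not depend on $k$. Hence
\[
\gamma\psi=c_+Y_+(1+o(1))+(-1)^Nc_-Y_-(1+o(1)).
\]
Near $x_0$ we have $Y_\pm=(-ik)^{-1/2}e^{\mp ikx}(1+o(1))$, and the second term is negligible. So the entire functions $\gamma(-ik)^{1/2}e^{ikx-x^2/2}P(x)$ converge uniformly near $x_0$ to $c_+/\Pi$.

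Since $x_0$ was arbitrary, the maximum principle shows that these functions converge in the whole upper half-plane. The limit is holomorphic and has logarithmic derivative $-v$. Thus the poles of $v$ in this half-plane are simple, with negative integer residues. By Lemma 3 the poles of $U$ there are apparent. The lower half-plane is treated by $x\to-x$. So all essential poles are real.

Finally, apply an arbitrary automorphism of the field $\C$ to the coefficients of $U$ and $w$. It preserves the form (\ref{osc}) and takes a positive family to a positive family. It takes essential poles to essential poles, since the proof of Lemma 3 shows that being apparent is an algebraic condition. So every image of an essential pole is real, and this holds only for totally real algebraic numbers.
\end{proof}

For real poles we need a quantization condition to all orders.

\begin{lem}
Let $a$ be an essential pole of order at most $2$, and let $M\ge1$. Along a positive family, with $\ep=i/k$,
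\begin{equation}\label{qua}
-\frac{2a}{\ep}+c_0+\sum_{j=1}^M(c_j+d_j\log\ep)\,\ep^j+o(\ep^M)\in\pi i\Z .
\end{equation}
Here the $c_j$ are constants, $d_j=0$ for even $j$, and $d_j=-2(\Res_aw_j+I_j)$ for odd $j$.
\end{lem}

\begin{proof}
We use (\ref{sca}) on a ray $s=\zeta t$, where $|\zeta|=1$, $|\arg\zeta|<\pi/8$, and the line $a+i\zeta\R$ contains no other pole. With $\phi=\psi/(x-a)^{\alpha_a}$ we have $\Phi(s,\pm\ep)=s^{\alpha_a}\phi(a\pm\ep s)/\phi(a)$. By (\ref{fam}), the limit of $e^{2a\ep s}\Phi(s,\ep)/\Phi(s,-\ep)$ as $t\to\infty$ is $(-1)^N$ times a nonzero constant independent of $k$. So for a fixed $s_0=\zeta t_0$ the quantity
\begin{equation}\label{J}
J=\log\frac{\Phi(s_0,\ep)}{\Phi(s_0,-\ep)}+2a\ep s_0+\int_{s_0}^{\zeta\infty}\bigl(\omega(s,\ep)-\omega(s,-\ep)+2a\ep\bigr)ds
\end{equation}
lies in a fixed coset of $\pi i\Z$. For large $t_0$ the first two terms are holomorphic at $\ep=0$. It remains to expand the integral.

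Put $L=M+3$ and $W=W_0+\dots+W_L$, where
\[
W_0=\sqrt Q,\qquad 2W_0W_{n+1}=-\partial_sW_n-\sum_{i=1}^nW_iW_{n+1-i}.
\]
We work in two regions. In the first, $\ep$ is any complex number and $t_0\le t\le\delta/|\ep|$. In the second, $\ep=\pm i/k$ and $t\ge t_0$. Take $t_0$ and $k$ large and $\delta$ small. Then $Q/(1+\ep^4s^2)$ is close to $1$ in both regions, and also in discs around $s$ whose radius is a small fixed multiple of $t$. We choose the root with positive real part. With $\rho=1+|\ep|^2t$, Cauchy's estimates give $W_n=O(\rho^{1-n}t^{-n})$. Hence
\[
\operatorname{Re}(\zeta W)\ge1/3,\qquad W_s+W^2-Q=O(t^{-L-1}),
\]
with constants independent of $t_0$. We apply Lemma 4 with $\mu=1/3$ and $\chi=(t_0/t)^L/6$. Its initial condition holds by (\ref{bes}) and continuity in $\ep$, if we first fix $t_0$ large and then $\delta$ small. Thus $D=\omega-W$ is $O(t^{-L})$ in both regions.

For fixed $s$ the function $D$ is holomorphic in $|\ep|\le\delta/t$. So its Taylor coefficients satisfy $D_j=O(t^{j-L})$, and
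\[
D=\sum_{j=0}^MD_j(s)\ep^j+O(|\ep|^{M+1}t^{-2})\qquad(t\le\delta/2|\ep|).
\]
The integrals of $D$ and of $D_j\ep^j$ over $t\ge\delta/2|\ep|$ are $O(\ep^{M+2})$. Hence $D$ contributes to (\ref{J}) a polynomial in $\ep$ plus $O(\ep^{M+1})$.

To integrate $W\,ds=\ep^{-1}W\,dy$, where $y=\ep s$, we deform the path slightly and cut it at $y=y_1$, $y_2$ and $z_1/\ep$. Here $y_1$ is small, $y_2$ is large and $z_1$ is small, and all three are fixed. On the first piece $W$ is a convergent power series in $y$ and $\ep/y$. On the second it is holomorphic at $\ep=0$. On the third it is a convergent power series in $1/y$ and $\ep y$. On the fourth we use $z=\ep y=\ep^2s$, so that $Q=1+(z+a\ep)^2+O(\ep^3/z)$. There $W(s,\ep)-W(s,-\ep)+2a\ep$ is holomorphic at $\ep=0$ for fixed $z$, and is uniformly $O(z^{-2})$.

Termwise integration shows that $W$ contributes to (\ref{J}) a function meromorphic at $\ep=0$ plus
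\[
-\bigl(A(\ep)-A(-\ep)\bigr)\log\ep .
\]
Here $A$ is the sum of the coefficients of $1/y$ in the first and third expansions of $\ep^{-1}W$. For fixed $y$ we have $\ep^{-1}W=\ep^{-1}+\sum_{j\le M}w_j\ep^j+O(\ep^{M+1})$. Therefore $A=\sum_{j\le M}(\Res_aw_j+I_j)\ep^j+O(\ep^{M+1})$, which gives the stated $d_j$.

It remains to find the polar part in $\ep$. The terms $W_n$ with $n\ge2$ contribute $O(1)$. So does $W_1=-Q_s/4Q$, which integrates explicitly. Replacing $\sqrt Q$ by $q_0(x)=(1+\ep^2x^2)^{1/2}$ changes it by $O((t^{-2}+|\ep|/t)/\rho)$, which also contributes $O(1)$. Since $q_0$ is even and behaves like $-\ep x$ at the end of the ray $x=\ep s$,
\[
\int_0^{\zeta\infty}\bigl(q_0(a+\ep s)-q_0(a-\ep s)+2a\ep\bigr)ds=-\frac1\ep\int_{-a}^aq_0\,dx=-\frac{2a}\ep+O(\ep).
\]
So $J=-2a/\ep+O(1)$, and (\ref{qua}) follows.
\end{proof}

Now suppose that $U$ has a positive family. There are three possibilities.

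First, $U$ may have a pole of order greater than $2$. Apply Lemma 6 to a disc of radius $r$ around it. By Jensen's formula the family has at most $CrR+O(\log R)$ points in $|E|\le R^2$, with an absolute constant $C$. Since $r$ is arbitrarily small, the family is thin.

Second, $U$ may have an essential pole $a\ne0$ of order at most $2$. Then (\ref{qua}) with $M=1$ gives
\[
2ak=\pi m+\gamma_0+\frac{\gamma_1+\gamma_2\log|m|}{m}+o(1/m)
\]
with integers $m$ and constants $\gamma_i$. We square this, use (\ref{fam}) and take real parts:
\[
N=\frac{\pi^2}{8a^2}\,m^2+\beta_1m+\beta_2\log|m|+\beta_3+o(1).
\]
By Lemma 7 the number $a$ is real and algebraic, so $\pi^2/8a^2$ is irrational. For each fixed shift $m\to m+l$, $l\neq0$, the increment of the explicit terms on the right is an irrational multiple of $m$ plus a constant plus $o(1)$. It is therefore equidistributed modulo $1$. By van der Corput's difference theorem \cite[Chapter 1, Theorem 3.1]{kn}, the sum of the explicit terms is itself equidistributed modulo $1$. Since $N$ is an integer, the $m$ that occur have density zero. Each large $m$ determines $N$, and $m=O(R)$ for $|E|\le R^2$. So the family is again thin.

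Third, $U$ may have no essential pole except possibly one of order at most $2$ at the origin. If there is none, all $I_j$ vanish by Lemma 5(i). If there is one, the same lemma gives $\Res_0w_j=I_j$, so $d_j=-4I_j$ for odd $j$. The left side of (\ref{qua}) tends to $c_0$ and lies in a discrete set, so it is eventually equal to $c_0$. This forces $d_j=0$ for $j\le M$, and $M$ is arbitrary. In both cases $U$ is even by Lemma 5(ii), and we arrive at the following class.

\begin{itemize}
\item[(O)] In the normalization (\ref{osc}), $U$ is even and has no essential pole, except possibly one of order at most $2$ at the origin.
\end{itemize}

It remains to compute $\Sigma$ in the two classes. In class (C) we move the essential pole to the origin. In both classes we write $\alpha(\alpha-1)$ for the coefficient of $x^{-2}$ in $U$ at the origin, and we put
\[
U_0=c+\frac bx+\frac{\alpha(\alpha-1)}{x^2}\quad\text{in class (C)},\qquad
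U_0=x^2+\frac{\alpha(\alpha-1)}{x^2}\quad\text{in class (O)}.
\]
The next lemma is the usual rigidity argument (compare \cite{com}).

\begin{lem}
In classes (C) and (O), respectively,
\begin{align}
\Sigma\setminus\{c\}&=\Bigl\{c-\frac{b^2}{4(n+\alpha)^2}:\ n\in\Z,\ n+\alpha\ne0\Bigr\},\label{spc}\\
\Sigma&=\{4n+2\pm(2\alpha-1):\ n\in\Z\}.\label{spo}
\end{align}
Moreover, $U$ is a Darboux transform of $U_0$: there is a nonzero differential operator $\mathcal B$ with rational coefficients such that $(-\partial^2+U)\mathcal B=\mathcal B(-\partial^2+U_0)$.
\end{lem}

\begin{proof}
In class (C) put $z=x$ and let $E\ne c$. In class (O) put $z=x^2$. In the variable $z$ all finite singular points are regular, and the monodromy is trivial except at $z=0$. Infinity is an irregular point of rank one with distinct exponential factors.

We use three standard facts about such a point \cite[Chapters 7--9]{ps}. If $m_1,m_2$ are the formal monodromy multipliers and $s_1,s_2$ the Stokes multipliers, then the monodromy has trace $m_1+m_2+m_2s_1s_2$, for a suitable numbering. One of the two formal solutions converges if and only if $s_1s_2=0$. Two equations with the same formal data and the same nonzero product $s_1s_2$ are meromorphically equivalent at infinity.

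In class (C) the formal solutions behave like $e^{\pm\kappa x}x^{\pm\nu}$, where $\kappa^2=c-E$ and $\nu=b/2\kappa$, and the trace is $2\cos2\pi\alpha$. So $s_1s_2=0$ exactly when $\cos2\pi\nu=\cos2\pi\alpha$. In class (O) they behave like $e^{-z/2}z^{\nu/2}$ and $e^{z/2}z^{-(1+\nu)/2}$, where $E=2\nu+1$, and the exponents at $z=0$ are $\alpha/2$ and $(1-\alpha)/2$. So $s_1s_2=0$ exactly when $\sin\pi\nu=\sin\pi\alpha$.

An algebraic solution of (\ref{ric}) yields a convergent formal solution. Conversely, a convergent formal solution is an eigenvector of the whole monodromy group, and its logarithmic derivative is rational. This proves (\ref{spc}) and (\ref{spo}).

For all other $E$ the equations for $U$ and $U_0$ are meromorphically equivalent at infinity. The equivalence intertwines the monodromy groups, so it continues to a map $\psi=A\psi_0+B\psi_0'$ with rational $A,B$. Their poles lie at the singular points. The orders of these poles are bounded independently of $E$, by the local exponents and the form of the formal solutions. So $A,B$ satisfy a finite homogeneous linear system whose coefficients are polynomial in $E$. It has a nonzero solution for infinitely many $E$, and hence a nonzero solution $A=\sum A_jE^j$, $B=\sum B_jE^j$. We take $\mathcal B=\sum(A_j+B_j\partial)(-\partial^2+U_0)^j$. The intertwining relation holds on all eigenfunctions of $-\partial^2+U_0$, and therefore identically.
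\end{proof}

Neither (\ref{spc}) nor (\ref{spo}) is thin. Collecting the cases, we have proved our main result.

\begin{theo}
Let $U$ be a complex rational function, for instance $U=V^2+V'$ with $V$ rational. The set $\Sigma$ of values of $E=\lambda^2$ for which (\ref{sch}) is integrable by quadratures fails to be thin exactly in the following cases:
\begin{enumerate}
\item $U$ is finite-gap, that is, $V$ solves a stationary mKdV equation. Then $\Sigma=\C$.
\item $U$ is in class (C). Then it is a Darboux transform of a Coulomb potential, and $\Sigma$ is given by (\ref{spc}).
\item $U$ is in class (O). Then it is a Darboux transform of a radial oscillator, and $\Sigma$ is given by (\ref{spo}).
\end{enumerate}
For every other $U$ the set $\Sigma$ is finite, except possibly when $U$ grows quadratically and, in the normalization (\ref{osc}), both of the following hold:
\begin{itemize}
\item[(a)] the essential poles are all totally real algebraic numbers, or are all $i$ times such numbers;
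\item[(b)] some essential pole is nonzero or has order greater than $2$.
\end{itemize}
\end{theo}

In the exceptional case we have proved only that $\Sigma$ is thin. We do not know whether it can be infinite.

Thinness is nevertheless enough to decide exact solvability of spectral problems. Let $U$ be real and regular on an open interval. Consider any semibounded self-adjoint realization of $-\partial^2+U$ there with compact resolvent. By the min--max principle its $j$-th eigenvalue is $O(j^2)$, and the multiplicities are at most $2$. So if the eigenfunctions can be found by quadratures for a set of indices $j$ of positive upper density, then $U$ is one of the potentials 1--3.

Now let $V$ be a real rational function without real poles that solves no stationary mKdV equation. Suppose that (\ref{dir}) is integrable for infinitely many real $\lambda$. Class (C) is impossible, because its single essential pole would be real. So $V$ grows linearly, and a real affine change of $x$ brings $U$ to the form (\ref{osc}) up to a real constant. The values of $E$ are bounded below, so they contain a positive family. By Lemma 7 there are no essential poles. Oblomkov \cite{obl} proved that the potentials (\ref{osc}) without essential poles are exactly
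\begin{equation}\label{her}
U=x^2-2\frac{d^2}{dx^2}\log\operatorname{Wr}(H_{k_1},\dots,H_{k_n}),\qquad n\ge0,
\end{equation}
where $\operatorname{Wr}$ is the Wronskian and the $H_{k_i}$ are distinct Hermite polynomials. By Lemma 5 these potentials lie in class (O), and by (\ref{spo}) their algebraic spectrum consists of the odd integers. This gives a classification with no exceptional case.

\begin{theo}
Let $V$ be a real rational function without real poles. The Dirac equation (\ref{dir}) is integrable by quadratures for infinitely many real $\lambda$ if and only if either $V$ solves a stationary mKdV equation, or a real affine change of $x$ brings $V^2+V'$ to the form (\ref{her}) up to an additive constant.
\end{theo}

As an illustration, take
\[
V(x)=x+\frac{2\gamma x}{x^2+\beta},\qquad \beta>0,\quad \gamma\in\R\setminus\{0\}.
\]
Near the pole $a=i\sqrt\beta$ write $V=\gamma/y+v_0+v_1y+v_2y^2+\dots$ with $y=x-a$. Then $v_0=a+\gamma/2a$ and $v_2=\gamma/8a^3$. If (\ref{dir}) is integrable for infinitely many real $\lambda$, then $U$ has no essential pole. (It is not finite-gap, since a rational solution of (\ref{ric}) exists for only countably many $E$.) By Lemma 5(i) the residues of $U$ and $U^2$ at $a$ vanish. The first residue is $2\gamma v_0$, so $\beta=\gamma/2$. The second is then $4\gamma(\gamma^2-1)v_2$, so $\gamma=1$. For $\gamma=1$, $\beta=1/2$ we get $U=x^2+5$, and (\ref{dir}) is integrable exactly when $\lambda^2$ is an even integer. For all other $\beta,\gamma$ it is integrable for only finitely many real $\lambda$.

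The potentials in Theorem 2 are themselves known. Darboux transforms of the Coulomb and oscillator potentials appear in Combot's list \cite{com}. Class (O) is described by Laguerre Wronskians, as conjectured by Masoero and Ruzza \cite{mr} and shown in a recent preprint of Zhou \cite{zho}. What Theorem 2 adds is that the size of $\Sigma$ alone forces a potential into this list. For example, it is noted in \cite{mr} that the radial oscillator has rational extensions which are not even, although all their nonzero poles are apparent. By Theorem 2 each of them is integrable by quadratures for only finitely many $E$.

\end{document}
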